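\documentclass[11pt,a4paper,fleqn,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathbb U}
\newcommand{\bN}{\mathbf N}
\newcommand{\z}{\mathbf z}
\newcommand{\mfU}{\mathfrak U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

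\title{Branching trees without the branching property:\\ infinitely divisible genealogies in the\\ supercritical contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The genealogy of a continuum branching population is infinitely divisible: it is the concatenation of a Poisson collection of independent family trees. We prove that the same structure governs, on large scales, a population with strong local competition in which the branching property fails. The population is the contact process on $\Z^d$, $d\ge2$, in equilibrium, with an arbitrary supercritical birth rate.

Families are coded as marked ultrametric measure spaces. Time is rescaled by $n$, space by $\sqrt n$ and mass by $s_n$, where $s_n=n$ for $d\ge3$ and $s_n=n/\log n$ for $d=2$. Then $s_n$ times the law of the family of a typical individual converges, jointly at finitely many times, to the L\'evy measure of the genealogy of a Dawson--Watanabe process with some branching rate $b>0$. The family survives until time $t$ with probability $(2+o(1))/(bs_t)$, and conditioned on survival it converges to a Dawson--Watanabe cluster. The descendants of a sparse subpopulation converge to the infinitely divisible Dawson--Watanabe genealogy.

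In $d=2$ the rate is $b=4\pi\sigma^2\theta$, where $\theta$ is the population density and $\sigma^2$ is the diffusion constant of one ancestral line.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the decomposition of a spatial population into \emph{families}, the groups of individuals which have a common ancestor at a given depth in the past. Gl\"ode, Greven and Rippl \cite{GGR} gave this decomposition an algebraic form. They code a genealogy as an ultrametric measure space and factor it uniquely into trees with respect to an operation called \emph{concatenation}. For random genealogies which are \emph{infinitely divisible} under this operation they prove a L\'evy--Khintchine formula. Such a genealogy is the concatenation of the points of a Poisson process, so one measure describes all of it.

In that theory infinite divisibility comes from the branching property. A population which competes for space does not have this property. The success of a family depends on the families around it, and the local population size is random. Extending the analysis of genealogies to density regulated populations on infinite geographic spaces is named as a challenge in \cite{DG19}. Behind this lies the question of how far the branching description reaches. Does it require independence, or is it also the large-scale description of interacting populations?

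We answer this for the basic model of a locally regulated population, the \emph{contact process}. It is a branching random walk in which births onto occupied sites are suppressed. We consider it in equilibrium, for \emph{every} supercritical birth rate and in \emph{every} dimension $d\ge2$. No parameter of the model is sent to a limit, so the interaction is never weak. There are three results.

First, the law of a large family converges to the \emph{L\'evy measure} of the genealogy of the Dawson--Watanabe process. This includes the size of the family, its spatial distribution and its family tree, at any finite number of times. Second, \emph{Kolmogorov's estimate and Yaglom's theorem} hold: we find the exact asymptotics of the survival probability of a family, and the limit of the family conditioned to survive. Third, different families become independent. The descendants of a sparse set of individuals converge to a Poisson concatenation of trees, that is, to an \emph{infinitely divisible} genealogy.

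For the spatial distribution of families in the voter model such results are classical \cite{S79,BrG80,CDP00,BCLG01}. There every site is always occupied, and ancestral lines are independent random walks until they meet. In the contact process ancestral lines are not Markov, and they influence each other without meeting. They have been studied by regeneration methods since the work of Neuhauser \cite{N92}, see the survey \cite{BiG19}. To our knowledge the law of an entire large family has not been determined before for a locally regulated population with fluctuating local size and fixed parameters in $d\ge2$. Section~\ref{ss.disc} compares our results with earlier work.

\smallskip
\noindent{\bf Perspectives}\quad
In the time variable we prove convergence of finite-dimensional distributions. Tightness in path space is not addressed. It would also be of interest to treat populations with non-monotone competition, where the duality used here is not available.

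\smallskip
\noindent{\bf Outline}\quad
Section~\ref{s.res} contains the definitions and the results. Sections~\ref{s.lines} and~\ref{s.coal} prove the facts we need on ancestral lines and their coalescence. Section~\ref{s.levy} identifies the L\'evy measure and proves infinite divisibility of the limit. Section~\ref{s.surv} treats survival. The appendix records the method of moments in the form we use.

\section{Basic concepts and Results}\label{s.res}

We recall the state space in Subsection~\ref{ss.um}, define the population in Subsection~\ref{ss.pop} and the limit in Subsection~\ref{ss.dw}. The theorems are in Subsections~\ref{ss.thm} and~\ref{ss.inf}.

\subsection{Marked ultrametric measure spaces and concatenation}\label{ss.um}

Let $V=\R^d$. A marked ultrametric measure space is a complete separable ultrametric space $(U,r)$ with a finite measure $\nu$ on $U\times V$. The set of isomorphy classes $\mathfrak u=[U,r,\nu]$ is denoted by $\U^V$, and $\bar{\mathfrak u}$ is the total mass. A \emph{monomial} of degree $k\ge1$ is a function
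\begin{equation}
\Phi(\mathfrak u)=\int\phi\big((r(p_i,p_j))_{i<j},(v_i)_i\big)\prod_{i=1}^k\nu(dp_i,dv_i)
\end{equation}
with a bounded continuous kernel $\phi$. The monomials generate the \emph{marked Gromov-weak topology}, which is Polish \cite{DGP11,GGR}.

An \emph{$h$-forest} is an element with all distances at most $2h$. It is an \emph{$h$-tree} if all distances are less than $2h$. The \emph{concatenation} $\bigsqcup^h_i\mathfrak u_i$ of $h$-forests with summable masses is their disjoint union, with distance $2h$ between different components. A random $h$-forest is \emph{infinitely divisible} if, for every $j$, it has the law of a concatenation of $j$ i.i.d.\ $h$-forests. This holds for the concatenation of the points of a Poisson process, whose intensity is then the \emph{L\'evy measure} \cite{GGR}.

\subsection{The population and its family decomposition}\label{ss.pop}

Put independent Poisson processes on $\Z^d\times\R$: death marks at rate $1$ at each site, and arrows at rate $\lambda$ from each site to each of its nearest neighbours. An \emph{open path} moves forward in time, may follow arrows, and avoids death marks. Let $\xi_t$ be the set of sites reached at time $t$ by an open path from time $-\infty$. This is the stationary contact process. Throughout we assume
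\begin{equation}
d\ge2\qquad\text{and}\qquad\theta:=\P(0\in\xi_0)>0 .
\end{equation}
The second condition is equivalent to $\lambda>\lambda_c(d)$ \cite{BG90}. We write $\P^\circ=\P(\,\cdot\mid0\in\xi_0)$.

Each occupied site carries one individual, which dies at the next death mark. An arrow from an occupied site to a vacant one is a birth. Other arrows have no effect. The \emph{ancestral line} of an individual goes back in time at its site until its birth, jumps to the site of the parent, and so on. For $x,y\in\xi_t$ let $r_t(x,y)$ be twice the time one has to go back until their ancestral lines meet.

\begin{definition}[Rescaled families]
For $x\in\xi_0$ the \emph{family} $\Xi_t(x)$ consists of those $y\in\xi_t$ whose ancestral line is at $x$ at time $0$. Put $Z_t=|\Xi_t(0)|$ and
\begin{equation}
s_t=t\quad(d\ge3),\qquad s_t=t/\log t\quad(d=2).
\end{equation}
For $u>0$ the rescaled family is the $u$-forest
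\begin{equation}
\mfU^n_u(x)=\Big[\,\Xi_{\lfloor un\rfloor}(x),\ \frac1n\,r_{\lfloor un\rfloor},\ \frac1{s_n}\sum_{y\in\Xi_{\lfloor un\rfloor}(x)}\delta_{(y,\,y/\sqrt n)}\Big]\in\U^V .
\end{equation}
\end{definition}

The non-empty sets $\Xi_t(x)$ form the family decomposition of $\xi_t$ at depth $t$ in the sense of \cite{GGR}. Under diffusive scaling one ancestral line converges to a Brownian motion with covariance $\sigma^2I$, where $\sigma^2>0$. This is recalled in Corollary~\ref{c.one}.

\subsection{The Dawson--Watanabe genealogy}\label{ss.dw}

For $b>0$ consider the Dawson--Watanabe process with log-Laplace equation $\partial_uv=\frac{\sigma^2}2\Delta v-\frac b2v^2$. Let $\bN_x$ be the excursion measure of the corresponding Brownian snake started at $x$, and let $\bN=\bN_0$ \cite{LG99,DLG05}. It describes a Brownian tree with Brownian spatial motion along its branches. Let $\mfU_u\in\U^V$ be the set of points at height $u$, with the tree distance, the local time measure, and the spatial positions as marks. This is a $u$-tree. The mass $\bar\mfU_u$ is an excursion of Feller's diffusion $dX=\sqrt{bX}\,dW$, and
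\begin{equation}\label{e.feller}
\bN[\bar\mfU_u]=1,\qquad\bN(\bar\mfU_u>y)=\frac2{bu}\,e^{-2y/(bu)}\quad(y\ge0).
\end{equation}

We use the \emph{moment formula} for $\bN$, which is \cite[Proposition IV.2]{LG99} disintegrated with respect to heights. Integrate $k$ points against the local time measures at heights $u_1,\dots,u_k$, and then integrate against $\bN$. The resulting measure on the spatial trees spanned by these points is obtained as follows:
\begin{itemize}
\item sum over all rooted binary trees with leaves $1,\dots,k$ at these heights;
\item integrate the height of each branch point against $b\,du$;
\item run independent Brownian motions with covariance $\sigma^2I$ along the edges.
\end{itemize}

\subsection{The L\'evy measure and survival of families}\label{ss.thm}

Fix times $u_1,\dots,u_m>0$. Write $\mfU^n(x)=(\mfU^n_{u_1}(x),\dots,\mfU^n_{u_m}(x))$, and define $\mfU$ in the same way. Let $M$ be the sum of the $m$ total masses. Call $F:(\U^V)^m\to\R$ a \emph{test function} if it is continuous and $|F|\le CM$ for some $C$. Examples are bounded continuous functions vanishing for small $M$, and the integrands $1-e^{-\Phi}$, $\Phi\ge0$, of the L\'evy--Khintchine formula.

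\begin{theorem}[Convergence to the L\'evy measure]\label{t.levy}
There is $b=b(d,\lambda)\in(0,\infty)$ such that for all $u_1,\dots,u_m$ and all test functions $F$,
\begin{equation}
s_n\,\E^\circ\big[F(\mfU^n(0))\big]\longrightarrow\bN[F(\mfU)]\qquad(n\to\infty).
\end{equation}
For $d=2$ we have $b=4\pi\sigma^2\theta$.
\end{theorem}

In all dimensions $b$ is determined by two ancestral lines, see \eqref{e.b}. Theorem~\ref{t.levy} does not see families of size $o(s_n)$. The next result shows that they are a negligible fraction of the surviving families.

\begin{theorem}[Kolmogorov estimate and Yaglom limit]\label{t.kol}\mbox{}
\begin{enumerate}
\item[(a)] As $t\to\infty$,
\begin{equation}
\P^\circ(Z_t>0)\sim\frac2{b\,t}\quad(d\ge3),\qquad\P^\circ(Z_t>0)\sim\frac{\log t}{2\pi\sigma^2\theta\,t}\quad(d=2).
\end{equation}
\item[(b)] The law of $\mfU^n(0)$ under $\P^\circ(\,\cdot\mid Z_n>0)$ converges weakly to the law of $\mfU$ under $\bN(\,\cdot\mid\bar\mfU_1>0)$. In particular $Z_n/s_n$ is asymptotically exponential with mean $b/2$.
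\item[(c)] If the marks are dropped, the convergence of $\mfU^n_1(0)$ in (b) also holds in the Gromov--Hausdorff--Prokhorov topology.
\end{enumerate}
\end{theorem}

\subsection{Infinite divisibility}\label{ss.inf}

Let $f\ge0$ be continuous on $\R^d$ with compact support. Select the individuals $x\in\xi_0$ independently with probabilities
\begin{equation}
p_n(x)=\frac{s_n}{\theta n^{d/2}}\,f(x/\sqrt n).
\end{equation}
These tend to $0$ uniformly. One may think of the selected individuals as the carriers of a rare neutral allele. Let $\mfU^{n,f}_u$ be the $u$-concatenation of their families $\mfU^n_u(x)$. Up to the rounding of $un$, this is the genealogy of all their descendants, truncated at depth $u$.

\begin{theorem}[Poisson cluster representation]\label{t.pois}\mbox{}
\begin{enumerate}
\item[(a)] For every test function $F$,
\begin{equation}
\sum_{x\in\xi_0}p_n(x)\,F(\mfU^n(x))\longrightarrow\int f(x)\,\bN_x[F(\mfU)]\,dx\qquad\text{in probability.}
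\end{equation}
\item[(b)] Let $(\mfU^{(i)})_i$ be a Poisson process with intensity $\int f(x)\bN_x\,dx$. Then, in the sense of finite-dimensional distributions on $\U^V$,
\begin{equation}\label{e.pois}
\big(\mfU^{n,f}_u\big)_{u>0}\Longrightarrow\Big({\bigsqcup_i}^{\,u}\ \mfU^{(i)}_u\Big)_{u>0}.
\end{equation}
The limit at time $u$ is infinitely divisible. Its L\'evy measure is $\int f(x)\,\bN_x(\mfU_u\in\cdot\,,\ \bar\mfU_u>0)\,dx$, which is concentrated on $u$-trees.
\end{enumerate}
\end{theorem}

\begin{remark}
Projecting \eqref{e.pois} onto the marks shows that the rescaled empirical measure of the allele converges to the Dawson--Watanabe process started from $f(x)\,dx$. Infinite divisibility appears only in the limit. A site carries at most one individual, which rules out a Poisson cluster representation for finite $n$.
\end{remark}

\subsection{Discussion: Relation to voter models and to ancestral lines}\label{ss.disc}

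For the voter model, Sawyer \cite{S79} found the limit law of the family size by computing moments. Bramson and Griffeath \cite{BrG80} obtained the survival probability. The Dawson--Watanabe limits are due to Cox, Durrett and Perkins \cite{CDP00} and to Bramson, Cox and Le Gall \cite{BCLG01}. The known Dawson--Watanabe limits of contact processes \cite{DP99,HS10} concern the whole population, at or near criticality and with a large range. Here the population has positive density, and the limit describes families inside it.

For locally regulated populations the closest results describe a few typical lines. Neuhauser \cite{N92} showed that in the contact process two lines meet almost surely if and only if $d\le2$. For the discrete-time contact process there are central limit theorems \cite{BCDG13} and, in $d=1$, a Brownian web limit \cite{BGS19}. For logistic branching random walks at high density there are a central limit theorem \cite{BCD16} and the asymptotics of pair coalescence times in $d=2$ \cite{BDS24}. A large family depends instead on an event of vanishing probability, that $k$ distant lines all merge within time $n$. We need its exact asymptotics for every $k$.

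Several tools come from these works. The ordering of dual paths and the renewal argument are from \cite{N92} and \cite{K89}. Joint regeneration of two lines and their comparison with independent lines are from \cite{BCDG13}. Section~\ref{s.lines} extends these to $k$ lines with different starting times. The use of moments to reach an excursion measure follows \cite{S79,HP07}; see \cite{FRS23} for genealogies. The pairing of nearby lines in Section~\ref{s.surv} is from \cite{BrG80}. So is the plan of deriving the exact survival probability from moments and an upper bound, compare also \cite{HH13}.

\subsection{Outline of the proofs}

Lines which are far apart can be coupled with independent lines (Section~\ref{s.lines}). We then compute the total rate at which two lines merge, and bound the rate for $k$ lines to the correct order (Section~\ref{s.coal}). In Section~\ref{s.levy} we find that pairs without an earlier close encounter already account for the full merger rate. The moment bounds carry this statement from pairs to $k$-tuples, and the moment formula for $\bN$ follows. The set of ancestors at a given depth is not adapted to the reversed time. In Section~\ref{s.surv} we compare it with a set which is.

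Constants $C<\infty$ and $a>0$ may change from line to line. They may depend on $d$, $\lambda$, the number of lines, and on times and functions that have been fixed. The supremum norm is written $|\cdot|$.

\section{Proofs of regeneration and decoupling results}\label{s.lines}

\subsection{Ancestral lines as first open paths}

Reversing time and the direction of the arrows preserves the law of the graphical construction. From now on we work in the reversed picture, so ancestral lines run forward in time. The symbols $\Xi_t$, $Z_t$ and $\E^\circ$ keep their meaning.

A \emph{point} is an element $z=(x,t)$ of $\Z^d\times\Z$. Its \emph{cluster} at time $s\ge t$ is the set of sites reached at time $s$ by open paths from $z$. Let $\tau_z$ be the time it takes the cluster to become empty. We call $z$ \emph{alive} if $\tau_z=\infty$. The alive points are the occupied points of the population. We use three facts:
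\begin{align}
&\P(s<\tau_z<\infty)\le Ce^{-as},\label{e.tail}\\
&\P(\text{some open path from $z$ makes $j$ jumps within time $s$})\le\frac{(2d\lambda s)^j}{j!}\le e^{Cs-j},\label{e.speed}\\
&\P(z_1,\dots,z_k\text{ are alive})\ge\theta^k.\label{e.fkg}
\end{align}
The first holds for all $\lambda>\lambda_c$ as a consequence of \cite{BG90}, see \cite[Theorem I.2.30]{L99}. The second is a first moment bound. The third is Harris' inequality.

Two different open paths from $z$ first separate at an arrow, which one of them follows. We order them by putting first the one that stays. For alive $z$ let $\gamma_z$ be the first infinite open path from $z$. At each arrow it stays if staying has an infinite continuation, and otherwise it jumps. In the original time, the first case means that the site was already occupied when the arrow arrived. The second means that the arrow was a birth. Hence \emph{$\gamma_z$ is the ancestral line of $z$}. Two lines which meet stay together.

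There are finitely many open paths from $z$ up to time $s$. If there is one, the endpoint of the first of them is the \emph{leader} of $z$ at time $s$. It depends only on the construction up to time $s$. If the leader is alive, then $\gamma_z$ is this first path followed by the line of the leader.

\subsection{Joint regeneration}

Let $\z=(z_1,\dots,z_k)$ be points $z_i=(x_i,t_i)$, not necessarily distinct. Put $t(\z)=\min_it_i$ and $\gamma_i=\gamma_{z_i}$. Let $\pi$ be a partition of $\{1,\dots,k\}$. Under $\P^\pi_\z$ the blocks of $\pi$ use independent graphical constructions. Let $\cS$ be the event that all $z_i$ are alive, and put $\Q^\pi_\z=\P^\pi_\z(\,\cdot\mid\cS)$. We omit $\pi$ if there is only one block. Set
\begin{equation}
D_\pi(\z)=\min\{|z_i-z_j|:\ i,j\text{ in different blocks}\}.
\end{equation}

For an integer $s>t(\z)$ let $\z(s)$ arise from $\z$ by replacing every $z_i$ with $t_i\le s$ by its leader at time $s$, provided these leaders exist. Put $S_0=t(\z)+1$. If $S_j<\infty$ and $\z(S_j)$ exists, let $S_{j+1}$ be the first integer time at which the cluster of one of the leaders in $\z(S_j)$ is empty. In all other cases put $S_{j+1}=\infty$. Let $R$ be the last finite $S_j$. On $\cS$, the first \emph{piece} consists of $R$ and the lines up to time $R$. Its \emph{size} is $R-t(\z)$ plus the number of its jumps.

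\begin{lemma}[Regeneration]\label{l.reg}
The following holds with constants that do not depend on $\z$ or $\pi$.
\begin{enumerate}
\item[(a)] Under $\Q^\pi_\z$ the size of the first piece exceeds $s$ with probability at most $Ce^{-as}$.
\item[(b)] Under $\Q^\pi_\z$, given the first piece, the lines after time $R$ have law $\Q^\pi_{\z(R)}$.
\item[(c)] The total variation distance between the laws of the first piece under $\Q_\z$ and $\Q^\pi_\z$ is at most $Ce^{-aD_\pi(\z)}$. The same bound holds for $|\P_\z(\cS)-\P^\pi_\z(\cS)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $S_j$ are stopping times. Under $\P^\pi_\z$, given the past at $S_j<\infty$, the increment $\Delta=S_{j+1}-S_j$ is infinite with probability at least $\theta^k$ by \eqref{e.fkg}. It lies in $(s,\infty)$ with probability at most $Ce^{-as}$ by \eqref{e.tail}. For small $a'>0$ the conditional mean of $e^{a'\Delta}1_{\{\Delta<\infty\}}$ is therefore at most $1-\theta^k/2$. Summing over $j$ shows that $R-t(\z)$ has a bounded exponential moment under $\P^\pi_\z$. Now apply \eqref{e.speed} and \eqref{e.fkg}.

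(b) The event $\cS\cap\{R=S_j\}$ is the intersection of two events. The first is that $S_j<\infty$ and $\z(S_j)$ exists. The second is that all points of $\z(S_j)$ are alive. On the intersection, each line is the first open path up to $S_j$ followed by the line of the corresponding point of $\z(S_j)$. The first event and the first open paths are determined at time $S_j$. The second event and the continuations use only the construction after $S_j$. Apply the Markov property at $S_j$ and sum over $j$.

(c) Let $D=D_\pi(\z)$ and $s=\lfloor\eps D\rfloor$ with a small fixed $\eps>0$. The boxes
\[
(x_i+[-D/3,D/3]^d)\times[t_i,t_i+s]
\]
are disjoint for indices in different blocks. Couple $\P_\z$ and $\P^\pi_\z$ so that each block sees the same marks and outgoing arrows in its own boxes. Except with probability $Ce^{-aD}$, the following holds in both systems: the open paths from each $z_i$ stay in their box until time $t_i+s$, no $\tau_{z_i}$ lies in $(s,\infty)$, and $R\le t(\z)+s$. Then $\cS$ occurs in both systems or in neither, and the first pieces agree. By \eqref{e.fkg} the conditioning on $\cS$ costs only a constant.
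\end{proof}

Iterating (b) gives a Markov chain $\z_0=\z,\z_1,\z_2,\dots$. We call the $t(\z_j)$ \emph{regeneration times}. They increase by at least $1$ in each step. Let $q$ and $q^\pi$ be the transition kernels under $\Q$ and $\Q^\pi$. Taking a geometric mean of the bounds in (a) and (c), we get
\begin{equation}\label{e.kernel}
q^\pi(\z,\z')\le Ce^{-a|\z'-\z|},\qquad|q(\z,\z')-q^\pi(\z,\z')|\le Ce^{-aD_\pi(\z)}e^{-a|\z'-\z|}.
\end{equation}
We often use the following \emph{translation property} of $\Q^\pi$. Translating one block in space, together with its graphical construction, translates the lines of that block. It changes neither the other lines nor the regeneration times.

\begin{corollary}[One line]\label{c.one}
Conditionally on $(0,0)$ being alive, $(\gamma_{(0,0)}(un)/\sqrt n)_{u\ge0}$ converges in law to a Brownian motion with covariance $\sigma^2I$ for some $\sigma^2>0$.
\end{corollary}

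\begin{proof}
For $k=1$ the pieces are i.i.d.\ up to translation, have exponential tails, and have a law which is invariant under the lattice symmetries. With positive probability $R=1$ and the displacement is any given vector. To see this, place successive arrows along a self-avoiding lattice path, each followed by a death mark at the site just left. The claim follows from Donsker's theorem and the law of large numbers for the regeneration times.
\end{proof}

\subsection{Restarting separated lines}

Let $t$ be a large integer and $\rho=(\log t)^2$. Suppose $0\le t_i\le u\le t$ for all $i$. Let $R_u$ be the first regeneration time which is at least $u$, and let $\z^u$ be the state of the chain at that time. Let $\cD_u$ be the event that the space-time graphs, up to time $u$, of lines in different blocks of $\pi$ have distance greater than $\rho$.

\begin{lemma}[Restart]\label{l.restart}
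Let $F$ be a function of $R_u$ and the lines up to time $R_u$. Let $G$ be a function of the lines after time $R_u$. If $|F|,|G|\le1$, then
\begin{equation}\label{e.restart}
\Big|\,\E_\z[FG;\,\cS\cap\cD_u]-\E^\pi_\z\big[F\,\Q_{\z^u}[G];\,\cS\cap\cD_u\big]\Big|\le Cte^{-a\rho}.
\end{equation}
Under $\Q_\z$ and under $\Q^\pi_\z$, all pieces starting before time $t$ have size at most $\rho$, except with probability $Cte^{-a\rho}$. In that case $R_u\le u+\rho$.
\end{lemma}

\begin{proof}
If $D_\pi(\z)\le\rho$, both terms vanish. Otherwise couple the two chains piece by piece, using Lemma~\ref{l.reg}(c), until time $R_u$ or until $D_\pi\le\rho$. This takes at most $t$ steps, so the coupling fails with probability at most $Cte^{-a\rho}$. On $\cD_u$ all states before $R_u$ have $D_\pi>\rho$. Now Lemma~\ref{l.reg}(b) gives \eqref{e.restart}. The remaining claim follows from Lemma~\ref{l.reg}(a).
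\end{proof}

\begin{remark}[Summation of errors]\label{r.sum}
We shall sum \eqref{e.restart} over the starting sites, modulo a common translation, with integrands which force all lines to meet by time $t$. By \eqref{e.speed}, configurations of diameter greater than $t^2$ contribute $o(1)$ to either term. The number of the other configurations is polynomial in $t$, while $e^{-a\rho}$ decays faster than any power of $t$. So the errors in Lemma~\ref{l.restart} add up to $o(1)$.
\end{remark}

\section{Proofs of coalescence estimates}\label{s.coal}

\subsection{Two lines}

Write $\Q_x$ for the law of the lines from $(0,0)$ and $(x,0)$, and $\Q^\otimes_x$ for the version with independent constructions. Let $T$ be their meeting time and $Y_j$ their difference at the $j$-th regeneration time.

Under $\Q^\otimes_x$ the law of $(R,Y_1-Y_0)$ does not depend on $x$. It has exponential tails, is invariant under the lattice symmetries, and charges every point of $\{1\}\times\Z^d$. Put $\bar r=\Q^\otimes[R]$. By Corollary~\ref{c.one}, the random walk $Y$ has covariance $2\sigma^2\bar rI$. For $0<\beta\le1$ define
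\begin{equation}
v_\beta(x)=\Q_x[e^{-\beta T}],\qquad P_\beta g(x)=\Q_x[e^{-\beta R}g(Y_1)],
\end{equation}
and define $P^\otimes_\beta$ in the same way from $\Q^\otimes$. Since $v_\beta(0)=1$, Lemma~\ref{l.reg}(b) gives
\begin{equation}\label{e.v}
v_\beta(x)=P_\beta v_\beta(x)+\Q_x[e^{-\beta T}-e^{-\beta R};\,T\le R]\ge P_\beta v_\beta(x).
\end{equation}

\begin{lemma}[Lower bound for meeting]\label{l.lower}
There is $\eps_0>0$ such that for all large $L$ and $\beta=\eps_0L^{-2}$,
\begin{equation}\label{e.lower}
v_\beta(x)\ge a\,s_{L^2}\,L^{-d}\qquad(|x|\le L).
\end{equation}
If $d=2$, then $\Q_x(T<\infty)=1$ for all $x$.
\end{lemma}

\begin{proof}
Let $r=\|x\|_2\vee1$ and $\psi=\psi_0+\psi_1$, where
\[
\psi_1=r^{3/2-d}e^{-r/L},\qquad\psi_0=r^{2-d}e^{-r/L}\quad(d\ge3),\qquad\psi_0=K_0(r/L)\quad(d=2).
\]
Here $K_0$ is the modified Bessel function, so that $\Delta\psi_0=L^{-2}\psi_0$ for $d=2$ and $r>1$. In general,
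\[
\Delta\big(r^{-\alpha}e^{-r/L}\big)=\Big(\frac{\alpha(\alpha+2-d)}{r^2}+\frac{2\alpha+1-d}{rL}+\frac1{L^2}\Big)r^{-\alpha}e^{-r/L}.
\]
Hence $\Delta\psi\ge L^{-2}\psi+\psi_1/(4r^2)$ for $r>1$.

The function $\psi$ is Lipschitz, uniformly in $L$. For $r>1$ its third derivatives are bounded by $C\zeta$, where $\zeta=r^{-5/2}\psi_1+L^{-3}\psi$. If $|y-x|\le|x|/2$, then $\psi(y)\le Ce^{C|y-x|/L}\psi(x)$, and the same holds for $\zeta$. Larger steps, and the difference between $\Q_x$ and $\Q_x^\otimes$, change the mean of $\psi(Y_1)-\psi(x)$ by at most $Ce^{-a|x|}$. This follows from \eqref{e.kernel} and the Lipschitz bound. For large $L$ we have $e^{-a|x|}\le C\zeta(x)$. Taylor's formula and $1-e^{-\beta R}\le\beta R$ now give
\[
P_\beta\psi-\psi\ge\sigma^2\bar r\Big(\frac\psi{L^2}+\frac{\psi_1}{4r^2}\Big)-C\zeta-C\beta\psi .
\]
For small $\eps_0$ and large $L$ this is nonnegative outside a ball which does not depend on $L$.

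On that ball $v_\beta\ge a_0>0$, because $\Q_x(T\le1)>0$ for every $x$. So the bounded function $g=a_0\psi/\max\psi-v_\beta$ is nonpositive on the ball. Outside the ball it satisfies $g\le P_\beta g$, by \eqref{e.v}. Since $R\ge1$, we get $\sup g^+\le e^{-\beta}\sup g^+$. Thus $v_\beta\ge a_0\psi/\max\psi$. Now $\psi\ge aL^{2-d}$ for $|x|\le L$, while $\max\psi\le C$ for $d\ge3$ and $\max\psi\le C\log L$ for $d=2$. This proves \eqref{e.lower}.

For $d=2$ and fixed $x$ we have $\psi(x)/\max\psi\to1$ as $L\to\infty$. Hence $\Q_x(T<\infty)\ge a_0$ for all $x$. L\'evy's zero--one law along the regeneration times shows that this probability equals $1$.
\end{proof}

\begin{proposition}[Merger rate]\label{p.pair}
Let $H(t)=\sum_x\Q_x(T\le t)$. The limit
\begin{equation}\label{e.b}
b:=\theta\lim_{t\to\infty}H(t)/s_t
\end{equation}
exists in $(0,\infty)$, and it equals $4\pi\sigma^2\theta$ for $d=2$. For all $\cY\subset\Z^d$ and large $t$,
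\begin{equation}\label{e.ui}
\sum_{x\in\cY}\Q_x(T\le t)\le Cs_t\big(1\wedge t^{-d/2}|\cY|\big)^{1/d}.
\end{equation}
\end{proposition}

\begin{proof}
The function $v_\beta$ is even, and it is summable by \eqref{e.speed}. Put $g_\beta=v_\beta-P^\otimes_\beta v_\beta$. By \eqref{e.v} and Lemma~\ref{l.reg}, $|g_\beta(x)|\le Ce^{-a|x|}$ uniformly in $\beta$. Taking Fourier transforms on $[-\pi,\pi]^d$ gives
\begin{equation}\label{e.fourier}
\hat v_\beta=\frac{\hat g_\beta}{1-\varphi_\beta},\qquad\varphi_\beta(\omega)=\Q^\otimes\big[e^{-\beta R}\cos(\omega\cdot(Y_1-Y_0))\big].
\end{equation}
Here $1-\varphi_\beta(\omega)\ge a(\beta+|\omega|^2)$, and $1-\varphi_\beta(\omega)\sim\bar r(\beta+\sigma^2\|\omega\|_2^2)$ as $(\beta,\omega)\to0$. Note that $\hat v_\beta(0)=\int e^{-\beta t}\,dH(t)$ and $\Q_x(T\le t)\le e\,v_{1/t}(x)$.

\emph{The case $d\ge3$.} As $\beta\downarrow0$, the function $v_\beta$ increases to a limit. So $g_\beta$ converges pointwise, and $\beta\hat v_\beta(0)$ has a finite limit. This limit is positive, as one sees by summing \eqref{e.lower} over $|x|\le L$. Karamata's Tauberian theorem gives \eqref{e.b}. From $v_\beta=\sum_j(P^\otimes_\beta)^jg_\beta$ and the local limit theorem for $Y$ we get
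\[
\sum_{x\in\cY}v_\beta(x)\le\|g_\beta\|_1\sum_{j\ge0}\big(1\wedge C|\cY|(1+j)^{-d/2}\big)\le C|\cY|^{2/d}.
\]
Together with $H(t)\le Cs_t$ this implies \eqref{e.ui}.

\emph{The case $d=2$.} By Lemma~\ref{l.lower}, $v_\beta\to1$ and hence $g_\beta\to0$ pointwise. Since $g_\beta$ is even,
\begin{equation}\label{e.ghat}
|\hat g_\beta(\omega)-\hat g_\beta(0)|\le C|\omega|^2\sum_x|x|^2|g_\beta(x)|=o(1)\,|\omega|^2 .
\end{equation}
Fourier inversion at $x=0$ therefore yields
\[
1=v_\beta(0)=\frac{\hat g_\beta(0)}{(2\pi)^2}\int\frac{d\omega}{1-\varphi_\beta(\omega)}+o(1),
\qquad\frac1{(2\pi)^2}\int\frac{d\omega}{1-\varphi_\beta(\omega)}\sim\frac{\log(1/\beta)}{4\pi\sigma^2\bar r}.
\]
So $\hat v_\beta(0)\sim4\pi\sigma^2/(\beta\log(1/\beta))$, and Karamata's theorem gives \eqref{e.b} with the stated value. By \eqref{e.fourier}, \eqref{e.ghat} and Parseval's identity, $\|v_{1/t}\|_2\le C\sqrt t/\log t$. The Cauchy--Schwarz inequality gives \eqref{e.ui}.
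\end{proof}

\subsection{Moment bounds}

For two lines let $\cY_{ij}$ be the set of $y\in\Z^d$ such that the graphs of $\gamma_i$ and $y+\gamma_j$ up to time $t$ have distance at most $\rho=(\log t)^2$.

\begin{lemma}[Planar encounters]\label{l.saus}
Let $d=2$. For two independent lines starting at times in $[0,t]$, the mean of $|\cY_{ij}|$ is at most $Cs_t$.
\end{lemma}

\begin{proof}
We may assume that all joint pieces have size at most $\rho$. The complementary event contributes $o(1)$, by Lemma~\ref{l.restart}, \eqref{e.speed} and the Cauchy--Schwarz inequality. Once both lines have started, their difference at regeneration times is the random walk $Y$. So $\cY_{ij}$ lies within distance $\rho'=C\rho^2$ of the first $t+1$ positions of such a walk.

By the local limit theorem, a walk started in a ball of radius $\rho'$ visits this ball at least $a\rho'^2\log t$ times in the mean during $t$ steps. The number of visits during $2t$ steps, summed over all centres, is at most $C\rho'^2t$. Hence the mean number of balls hit within $t$ steps is at most $Ct/\log t$.
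\end{proof}

\begin{proposition}[Merging of $k$ lines]\label{p.mom}
For every $k$, all large integers $t$ and all starting times $t_i\in[0,t]$,
\begin{equation}
\sum_{x_2,\dots,x_k}\Q_\z\big(\gamma_1(t)=\dots=\gamma_k(t)\big)\le C\,s_t^{k-1}.
\end{equation}
\end{proposition}

\begin{proof}
Stop the chain at the first step $J\le t$ with $t(\z_J)\ge t$. It visits two kinds of states. Those with $t(\z)<t$ have all their times in $[0,t]$, and for them we let $h(\z)$ be the probability in the sum. Those with $t(\z)\ge t$ have all their times equal, and for them we let $h(\z)$ be the indicator that all points coincide. Put $h=0$ on all other states. Then $h\le qh$ on states of the first kind.

Given a partition with $g$ blocks and a state, hold one block fixed and sum $h$ over all spatial translations of the other blocks. The result does not depend on which block is fixed. Let $W_g$ be its supremum over all such partitions and all states. Clearly $W_1\le1$. It suffices to prove
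\begin{equation}\label{e.W}
W_g\le Cs_tW_{g-1}\qquad(g\ge2).
\end{equation}

Fix $\pi$ with $g$ blocks. Put $\kappa_{ij}(\z)=e^{-a|z_i-z_j|}$, and let $\kappa$ be the maximum of $\kappa_{ij}$ over pairs in different blocks. By \eqref{e.kernel},
\[
q(\z,\z')\le(1-\kappa(\z))\,q^\pi(\z,\z')+C\kappa(\z)\,e^{-a|\z'-\z|}.
\]
Let $\tilde h(\z)=\sum_{\z'}e^{-a|\z'-\z|}h(\z')$. Then $h\le(1-\kappa)q^\pi h+C\kappa\tilde h$ on states of the first kind, and $h\le\kappa\tilde h$ on states of the second kind. Iterate, and use $\kappa\le\sum\kappa_{ij}$ and $1-\kappa\le1-\kappa_{ij}$. This gives
\[
h(\z)\le C\sum_{i,j}\Q^\pi_\z\Big[\sum_{l=0}^J\tilde h(\z_l)\,\kappa_{ij}(\z_l)\prod_{l'<l}\big(1-\kappa_{ij}(\z_{l'})\big)\Big],
\]
where $i$ and $j$ run over pairs in different blocks.

We now sum over translations, using the translation property of $\Q^\pi$. In the term $(i,j)$ hold the block of $i$ fixed and translate the block of $j$ by $y$. The remaining $g-2$ blocks appear only in $\tilde h$. The sum of $\tilde h$ over their translations is at most $CW_{g-1}$, as one sees by regarding the blocks of $i$ and $j$ as one block. What is left is the mean of
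\[
\sum_y\Big(1-\prod_{l\le J}\big(1-\kappa_{ij}(\z_l^{(y)})\big)\Big),
\]
where $\z_l^{(y)}$ is the translated state. This sum is at most $C(t+1)$, which settles $d\ge3$. It is also at most $|\cY_{ij}|+Cte^{-a\rho/2}+C$, the last term accounting for $l=J$. By \eqref{e.fkg}, the law of $(\gamma_i,\gamma_j)$ under $\Q^\pi_\z$ has a density bounded by $\theta^{-k}$ with respect to the law of two independent lines. So Lemma~\ref{l.saus} settles $d=2$.
\end{proof}

\section{Proof of convergence and infinite divisibility}\label{s.levy}

\subsection{Moment measures}

Fix $u_1,\dots,u_k>0$, with repetitions allowed, and an integer $\ell>\max u_i$. Put
\[
t=\ell n,\qquad t_i=t-\lfloor u_in\rfloor,\qquad\alpha_i=\ell-u_i .
\]
The reversed time $t$ corresponds to the original time $0$. Let $T_{ij}$ be the meeting time of $\gamma_i$ and $\gamma_j$, with $T_{ii}=t_i$. For non-empty $A\subset\{1,\dots,k\}$ let $T_A=\max_{i,j\in A}T_{ij}$. For a translation invariant function $F$ of the lines indexed by $A$ define
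\begin{equation}
\mu^n_A[F]=\frac1{\theta\,s_n^{|A|-1}}\sum_{(x_i)_{i\in A}}\E_\z[F;\ \cS,\ T_A\le t].
\end{equation}
Here $\z=(z_i)_{i\in A}$, and the sum is taken modulo a common translation. Translating the common ancestor to the origin gives
\begin{equation}\label{e.forward}
\mu^n_A[F]=s_n^{1-|A|}\ \E^\circ\Big[\sum_{y_i\in\Xi_{\lfloor u_in\rfloor}(0),\ i\in A}F\big(\text{lines of the }y_i\big)\Big].
\end{equation}
By Proposition~\ref{p.mom} these measures have bounded total mass. The \emph{rescaled tree} $X_A$ consists of the times $T_{ij}/n$ and the paths
\[
w_i(u)=\big(\gamma_i(un\vee t_i)-\gamma_i(t)\big)/\sqrt n,\qquad0\le u\le\ell,\ i\in A .
\]
For the paths we use the Skorokhod topology.

We define limit measures $\mu_A$ on such trees. Under $\mu_{\{i\}}$ the path is constant up to time $\alpha_i$, then has Brownian increments with covariance $\sigma^2I$, and ends at $0$. For $|A|\ge2$ put
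\begin{equation}\label{e.rec}
\mu_A[F]=b\sum_{\{B,B'\}}\int_0^\ell du\ (\mu_B\otimes\mu_{B'})\big[F(X_B\vee_uX_{B'});\ T_B,T_{B'}\le u\big].
\end{equation}
The sum is over the partitions of $A$ into two blocks, and under the limit measures $T_B$ denotes the rescaled time. To form $X_B\vee_uX_{B'}$, shift the paths of $B'$ on $[0,u]$ so that they reach the position of $B$ at time $u$. Let them follow $B$ afterwards, and give the meeting time $u$ to all pairs in different blocks. Formula \eqref{e.rec} is the moment formula for $\bN$ from Section~\ref{ss.dw}, read backwards in time and decomposed at the branch point nearest to the root.

\begin{proposition}[Convergence of moment measures]\label{p.conv}
The image of $\mu^n_A$ under $X_A$ converges weakly to $\mu_A$.
\end{proposition}

\begin{proof}
For $|A|=1$ this is Corollary~\ref{c.one}. We proceed by induction on $|A|$.

\smallskip
{\bf Step 1} (From subsets to $A$)\quad
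If $B\subset A$ and the event $\mathcal E$ depends only on the lines indexed by $B$, then
\begin{equation}\label{e.cs}
\mu^n_A(\mathcal E)\le C\,\mu^n_B(\mathcal E)^{1/2}.
\end{equation}
Indeed, let $N$ be the number of $B$-tuples in \eqref{e.forward} for which $\mathcal E$ holds, and put $Z^{(i)}=Z_{\lfloor u_in\rfloor}$. Then $N\le\prod_{i\in B}Z^{(i)}$, and therefore
\[
\E^\circ\Big[N\prod_{A\setminus B}Z^{(i)}\Big]^2\le\E^\circ[N]\ \E^\circ\Big[\prod_BZ^{(i)}\prod_{A\setminus B}(Z^{(i)})^2\Big]\le s_n^{|B|-1}\mu^n_B(\mathcal E)\cdot Cs_n^{2|A|-|B|-1}
\]
by Proposition~\ref{p.mom}. This is \eqref{e.cs}.

\smallskip
{\bf Step 2} (Merger of two separated blocks)\quad
Let $\pi=\{B,B'\}$ be a partition of $A$, and let $\max_A\alpha_i<u<v\le\ell$. Let $X^u_B$ be $X_B$ stopped at time $u$ and shifted so that its paths end at $0$. We claim that for bounded continuous $F=F(X^u_B,X^u_{B'})$,
\begin{multline}\label{e.window}
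\mu^n_A\big[F;\ T_B,T_{B'}\le un,\ \cD_{un},\ T_A\le vn\big]\\
\longrightarrow b\,(v-u)\,(\mu_B\otimes\mu_{B'})\big[F;\ T_B,T_{B'}\le u\big].
\end{multline}
Apply Lemma~\ref{l.restart} and Remark~\ref{r.sum} at time $un$. Split the sum over the starting sites into the configuration of $B$, the configuration of $B'$, and the translation $y$ of $B'$ relative to $B$. At time $R_{un}$ each block occupies one site. Let $Y+y$ be the difference of these two sites. By the translation property, the left side of \eqref{e.window} equals, up to $o(1)$,
\[
\frac\theta{s_n}\,(\mu^n_B\otimes\mu^n_{B'})\Big[F\sum_{y\notin\cY}\Q_{Y+y}(T\le vn-R_{un});\ T_B,T_{B'}\le un,\ R_{un}\le un+\rho\Big].
\]
Here $\cY$ is the set of those $y$ for which $\cD_{un}$ fails. The sum over all $y$ is $H(vn-R_{un})$, which is asymptotic to $b(v-u)s_n/\theta$ by \eqref{e.b}.

It remains to show that the sum over $y\in\cY$ is negligible. By the induction hypothesis the two trees converge jointly to independent Brownian trees. For $d\ge2$ the range of the difference of two independent Brownian paths is a compact set of Lebesgue measure zero. The set $\cY/\sqrt n$ lies in a vanishing neighbourhood of a translate of the union of the ranges of $w_i-w_j$, where $i\in B$ and $j\in B'$. Hence
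\begin{equation}\label{e.null}
n^{-d/2}|\cY|\longrightarrow0\quad\text{in measure.}
\end{equation}
Now \eqref{e.ui} proves \eqref{e.window}.

\smallskip
{\bf Step 3} (Earlier encounters are negligible)\quad
Consider a pair $\{i,j\}$ with $u_i\ge u_j$, so that $t_i\le t_j$. We first show
\begin{equation}\label{e.total}
\mu^n_{\{i,j\}}(T_{ij}\le vn)\longrightarrow b\,(v-\alpha_j)\qquad(\alpha_j<v\le\ell).
\end{equation}
The computation of Step~2, with $F=1$ and with $t_j$ in place of $un$, gives this limit on $\cD_{t_j}$. If $\cD_{t_j}$ fails, then $x_j$ is within distance $\rho$ of a site visited by $\gamma_i$ during $[t_j-\rho,t_j]$. If the pieces of $\gamma_i$ have size at most $\rho$, this leaves at most $C\rho^{d+2}=o(s_n)$ choices for $x_j$. With Remark~\ref{r.sum} we obtain \eqref{e.total}.

Let $\alpha_j<u<\ell$. By \eqref{e.total} the event $\{T_{ij}>un\}$ has limiting mass $b(\ell-u)$. It contains $\cD_{un}$, which has the same limiting mass by \eqref{e.window}. Therefore
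\begin{equation}\label{e.bad}
\mu^n_{\{i,j\}}\big(\{T_{ij}>un\}\setminus\cD_{un}\big)\longrightarrow0 .
\end{equation}

\smallskip
{\bf Step 4} (No triple mergers)\quad
Let $\eta>0$ be small. Divide $(0,\ell]$ into at most $2\ell/\eta$ \emph{windows} $(u,v]$ of length at most $\eta$, such that no $\alpha_i$ is an endpoint. Consider a set $B$ of three indices and a window with $u>\max_B\alpha_i$. Let $\mathcal E$ be the event that the three lines are at three different sites at time $un$, and that $T_B\le vn$.

By \eqref{e.bad} and \eqref{e.cs} we may intersect $\mathcal E$ with $\cD_{un}$, taken for the partition into singletons. Apply Lemma~\ref{l.restart} and sum over the translations of two of the lines. Proposition~\ref{p.mom} then gives
\[
\mu^n_B(\mathcal E)\le Cs_n^{-2}s_{\lceil\eta n\rceil}^2+o(1)\le C\eta^2+o(1).
\]
Sum over the windows and apply \eqref{e.cs}. The $\mu^n_A$-mass of the event that this happens for some triple in some window is at most $C\sqrt\eta+o(1)$.

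\smallskip
{\bf Step 5} (Conclusion)\quad
Let $(u,v]$ be the window containing $T_A/n$. By \eqref{e.total} and \eqref{e.cs}, the case $u<\max_A\alpha_i$ has mass at most $C\sqrt\eta+o(1)$. Otherwise all lines have started by time $un$ and occupy at least two sites at that time. By Step~4 we may assume that they occupy exactly two, which defines a partition $\{B,B'\}$. By \eqref{e.bad} and \eqref{e.cs} we may also assume $\cD_{un}$. So, up to mass $C\sqrt\eta+o(1)$, exactly one of the events in \eqref{e.window} occurs.

On this event build a tree $X'$ from $X^u_B$, $X^u_{B'}$ and the increments of the common line after time $vn$. Join the two blocks at time $u$, and hold all paths constant on $[u,v]$. The distance from $X'$ to $X_A$ is at most a constant times the sum of $\eta$ and the largest oscillation of a path on a window. By Corollary~\ref{c.one} and \eqref{e.cs}, it tends to $0$ in measure as $n\to\infty$ and then $\eta\to0$.

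By Lemma~\ref{l.reg}(b) at time $R_{vn}$ and Corollary~\ref{c.one}, the increments after time $vn$ converge to a Brownian motion which is independent of the earlier part. So \eqref{e.window} gives the limit of the integral of $F(X')$, for every bounded Lipschitz $F$, every window and every partition. The sum of these limits is a Riemann sum for \eqref{e.rec}, with the paths held constant during one window. It tends to $\mu_A[F]$ as $\eta\to0$ by dominated convergence.
\end{proof}

\subsection{The L\'evy measure: Proof of Theorem~\ref{t.levy}}

Let $\Phi$ be a non-empty product of monomials in the coordinates of $(\U^V)^m$, of total degree $k$. List the times of its $k$ sampled individuals. By \eqref{e.forward}, $s_n\E^\circ[\Phi(\mfU^n(0))]$ is the $\mu^n_{\{1,\dots,k\}}$-integral of a bounded continuous function of the marks $w_i(0)$ and the distances $2(T_{ij}-T_{ii})/n$ between individuals living at the same time. By Proposition~\ref{p.conv} it converges to $\bN[\Phi(\mfU)]$.

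Apply Lemma~\ref{l.mm} to the finite measures $M\cdot s_n\P^\circ(\mfU^n(0)\in\cdot\,)$ and $M\cdot\bN(\mfU\in\cdot\,)$. The required exponential moment follows from \eqref{e.feller}. So these measures converge weakly. The limit does not charge $\{M=0\}$, and $F/M$ is bounded and continuous on $\{M>0\}$. This proves the theorem, with $b$ from Proposition~\ref{p.pair}.\qed

\subsection{Independence of families: Proof of Theorem~\ref{t.pois}}

(a) Let $\mathfrak V^n(x)$ be $\mfU^n(x)$ with the marks shifted by $-x/\sqrt n$. Let $\Phi$ be as above, with nonnegative kernels. We show that
\begin{equation}\label{e.lln}
I_n:=\sum_{x\in\xi_0}p_n(x)\,\Phi(\mathfrak V^n(x))\longrightarrow\bN[\Phi(\mfU)]\int f(x)\,dx\qquad\text{in }L^1 .
\end{equation}
The mean converges by translation invariance and Proposition~\ref{p.conv}. By the same proposition, cutting off the kernels for large marks changes $I_n$ by little in $L^1$. So we may assume that
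\[
I_n=\theta^{-1}s_n^{1-k}n^{-d/2}\sum_{x_1,\dots,x_k}F_n(\z),
\]
where $F_n\ge0$ is a uniformly bounded function of the lines up to time $t$. It vanishes unless all points are alive, all lines meet by time $t$, and $|x_i|\le C\sqrt n$ for all $i$.

Write $\E[I_n^2]$ as a sum over two blocks of $k$ points each. By Lemma~\ref{l.restart} with $u=t$, the event $\cD_t$ contributes at most $\E[I_n]^2+o(1)$. If $\cD_t$ fails, then a line $\gamma_i$ of the first block and a line $\gamma_j$ of the second come within distance $\rho$. Let $V_i$ be the number of ways to complete $z_i$ to a $k$-tuple of alive points whose lines meet by time $t$. Proposition~\ref{p.mom} gives $\E[V_i^4]\le Cs_n^{4(k-1)}$. By the Cauchy--Schwarz inequality, the complement of $\cD_t$ contributes at most
\[
C\sum_{i,j}\Big(n^{-d}\sum_{|x_i|,|x_j|\le C\sqrt n}\P_{(z_i,z_j)}(\cS\setminus\cD_t)\Big)^{1/2}.
\]
By Lemmas~\ref{l.reg}(c) and~\ref{l.restart} we may take the two lines to be independent here, at a cost of $o(1)$. The expression then tends to $0$ by the argument for \eqref{e.null}. So the variance of $I_n$ tends to $0$, and \eqref{e.lln} follows.

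The same holds with $f$ multiplied by any nonnegative continuous function. Lemma~\ref{l.mm} therefore shows that the random finite measures
\[
\sum_{x\in\xi_0}p_n(x)\,M(\mathfrak V^n(x))\,\delta_{(x/\sqrt n,\,\mathfrak V^n(x))}
\]
converge weakly, in probability, to $f(x)\,dx\otimes M\cdot\bN$. Shifting the marks is a continuous operation, so (a) follows.

(b) Fix $\eps>0$ with $\bN(M=\eps)=0$, and condition on the graphical construction. The families are selected independently, with probabilities that tend to $0$ uniformly. By (a), the intensity of the selected families with $M>\eps$ converges in probability to the restriction of $\int f(x)\bN_x\,dx$ to $\{M>\eps\}$, which is a finite measure. So these families converge to a Poisson process with that intensity. Concatenation is continuous \cite{GGR}, so their concatenations converge as well.

By Theorem~\ref{t.levy}, the expected total mass of the other selected families tends to $\bN[M;\,M\le\eps]\int f(x)\,dx$. This is small for small $\eps$. Removing a part of a space moves it by at most the mass of that part in the marked Gromov--Prokhorov metric. Letting $\eps\to0$ proves \eqref{e.pois}. Splitting the Poisson process into $j$ i.i.d.\ parts shows that the limit is infinitely divisible.\qed

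\section{Proof of the survival results}\label{s.surv}

Put $p(t)=\P^\circ(Z_t>0)$, which is nonincreasing. In the reversed picture let $\cA_t$ be the set of positions at time $t$ of all lines starting at time $0$. It has density $\theta p(t)$. For an integer $u$ let $\cL_u$ be the set of positions of the leaders at time $u$ of all points at time $0$. Let $\chi(u)$ be its density.

Unlike $\cA_u$, the set $\cL_u$ is independent of the construction after time $u$. Each of its points is alive with probability $\theta$, and then belongs to $\cA_u$. Hence
\begin{equation}\label{e.chi}
\chi(u)\le p(u).
\end{equation}

Conversely, a line starting at time $0$ is in $\cL_u$ at each of its own regeneration times $u$. Let $I\subset[0,t]$ be an interval of integers with $|I|\ge\eta t$. The gaps between regeneration times are i.i.d.\ with exponential tails. So there is $c_0>0$, not depending on $\eta$, such that the line has at least $c_0|I|$ regeneration times in $I$, except with probability exponentially small in $t$. Call a site of $\cA_t$ \emph{regular} if it is reached by a line with this property. By translation invariance, the density of the other sites of $\cA_t$ is exponentially small in $t$.

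\subsection{An upper bound of the right order}

\begin{proposition}[Density of ancestors]\label{p.upper}
We have $p(t)\le C/s_t$ for all $t\ge2$.
\end{proposition}

\begin{proof}
Let $t$ be a large integer with $p(2t)\ge1/t$, and let $I=[t,2t)\cap\Z$. Each alive point of $\cL_u$ leads to one site of $\cA_{2t}$. Each regular site is reached in this way for at least $c_0|I|$ values $u\in I$. Therefore
\begin{equation}\label{e.avg}
\frac1t\sum_{u\in I}\chi(u)\ge\delta:=\tfrac12c_0\theta\,p(2t).
\end{equation}
Choose an integer $L$, large enough for Lemma~\ref{l.lower}, with $a\delta\le L^{-d}\le\delta/2$. Tile $\Z^d$ with cubes of side $L$. In each cube group the sites of $\cL_u$ into disjoint pairs by a fixed rule, leaving out at most one site. The density of pairs is at least $(\chi(u)-L^{-d})/2$.

Given $\cL_u$, a pair with difference $x$ is alive and merges within time $s$ with probability at least $\theta^2\Q_x(T\le s)$. A site of $\cA_{u+s}$ which is reached from $j$ sites of $\cA_u$ receives at most $j-1$ such pairs. So the density of these pairs is at most $\theta(p(u)-p(u+s))$. Integrate against $\beta e^{-\beta s}ds$ with $\beta=\eps_0L^{-2}$, and use \eqref{e.lower}:
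\[
\int_0^\infty\beta e^{-\beta s}\big(p(u)-p(u+s)\big)\,ds\ge a\,(\chi(u)-L^{-d})\,s_{L^2}L^{-d}.
\]
By monotonicity, $\sum_{u\in I}(p(u)-p(u+s))\le(s+1)p(t)$. Summing over $u\in I$ and using \eqref{e.avg} gives
\[
L^2p(t)\ge a\,t\,p(2t)^2s_{L^2}.
\]
Since $L^2\le Ct$, we have $ts_{L^2}/L^2\ge as_t$. Thus $p(t)\ge as_tp(2t)^2$.

Including the case $p(2t)<1/t$, we have shown $s_{2t}\,p(2t)\le C\big(1\vee s_tp(t)\big)^{1/2}$ for all large integers $t$. So $s_tp(t)$ is bounded along the powers of $2$, and by monotonicity for all $t$.
\end{proof}

\subsection{Exact asymptotics: Proof of Theorem~\ref{t.kol}}

(a) By monotonicity it suffices to consider integer times. Theorem~\ref{t.levy} and \eqref{e.feller} give $\liminf s_np(n)\ge2/b$.

For the upper bound fix $\eta\in(0,1/4)$ and $\eps,\eps'>0$. Put $I=[\eta n,2\eta n)\cap\Z$ and $v_0=1-2\eta$. For a site of $\cA_n$ write $Z_j$ for the size of its family at the reversed time $n-j$. Every regular site of $\cA_n$ satisfies at least one of the following.
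\begin{enumerate}
\item[(i)] $Z_{\lfloor v_0n\rfloor}\ge\eps's_n$.
\item[(ii)] For at least $c_0|I|/2$ values $u\in I$, the site is reached from an alive point of $\cL_u$ and $Z_{n-u}<\eps s_n$.
\item[(iii)] $Z_{\lfloor v_0n\rfloor}<\eps's_n$, and the average of $Z_{n-u}$ over $u\in I$ is at least $c_0\eps s_n/2$.
\end{enumerate}
Let $\theta p_1$, $\theta p_2$, $\theta p_3$ be the densities of the three classes. Theorem~\ref{t.levy} and \eqref{e.feller} give $\limsup s_np_1\le2/(bv_0)$.

Consider (ii). For a point at time $u$, take the event that it is alive and that fewer than $\eps s_n$ points at time $u$ share its ancestor at time $n$. This event has probability $\theta\,\E^\circ[Z_{n-u};\,Z_{n-u}<\eps s_n]$ by translation invariance. It is independent of $\cL_u$. So Markov's inequality, \eqref{e.chi} and Proposition~\ref{p.upper} give, for large $n$,
\[
p_2\le\frac2{c_0|I|}\sum_{u\in I}\chi(u)\,\eps s_n\,p(n-u)\le\frac{C\eps}{\eta\,s_n}.
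\]

For (iii), Markov's inequality gives
\[
s_np_3\le\frac2{c_0\eps|I|}\sum_{u\in I}\E^\circ\big[Z_{n-u};\ Z_{\lfloor v_0n\rfloor}<\eps's_n\big].
\]
Each expectation is at most $\E^\circ[Z_{n-u}]=1$. For $n-u=\lfloor vn\rfloor$ with $v>v_0$, Theorem~\ref{t.levy} at the two times $v_0$ and $v$ bounds its upper limit by
\[
\bN[\bar\mfU_v;\ \bar\mfU_{v_0}\le\eps']=\bN[\bar\mfU_{v_0};\ \bar\mfU_{v_0}\le\eps']\le C\eps'.
\]
Here we used that Feller's diffusion is a martingale. Fatou's lemma yields $\limsup s_np_3\le C\eps'/\eps$. Altogether
\[
\limsup_{n\to\infty}s_np(n)\le\frac2{b(1-2\eta)}+\frac{C\eps}\eta+\frac{C\eps'}\eps .
\]
Let $\eps'\to0$, then $\eps\to0$, then $\eta\to0$.

(b) By (a), Theorem~\ref{t.levy} and \eqref{e.feller}, for all $h,\eps>0$,
\begin{equation}\label{e.small}
s_n\,\P^\circ(0<Z_{\lfloor hn\rfloor}\le\eps s_n)\longrightarrow\frac2{bh}\big(1-e^{-2\eps/(bh)}\big).
\end{equation}
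On $\{Z_n>\eps s_n\}$ the convergence is given by Theorem~\ref{t.levy}. By \eqref{e.small} with $h=1$, the rest of $\{Z_n>0\}$ is negligible as $\eps\to0$.

(c) Fix $h\in(0,1)$. Split $\Xi_n(0)$ into the subfamilies of the ancestors living at time $n-\lfloor hn\rfloor$. Each has rescaled diameter at most $2h$. By translation invariance, the $\E^\circ$-mean of the number of non-empty subfamilies of size at most $\eps s_n$ is $\P^\circ(0<Z_{\lfloor hn\rfloor}\le\eps s_n)$. By \eqref{e.small} and (a), the conditional probability that there is such a subfamily tends to $0$ as $n\to\infty$ and then $\eps\to0$. So the smallest mass of a closed ball of radius $2h$ is tight in $(0,\infty)$.

For compact spaces with full support, Gromov-weak convergence together with a uniform lower bound on the masses of balls of each radius implies Gromov--Hausdorff--Prokhorov convergence \cite[Theorem 6.1]{ALW16}. Apply this along subsequences to a Skorokhod representation of the spaces and their smallest ball masses for rational $h$. This proves (c).\qed

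\appendix
\section{The method of moments for marked genealogies}

Let $K\subset\R^d$ be compact, possibly a single point. Let $\mathcal F$ be the set of functions $g\Phi$ on $K\times(\U^V)^m$, where $g\ge0$ is continuous on $K$ and $\Phi$ is a possibly empty product of monomials with nonnegative kernels.

\begin{lemma}\label{l.mm}
Let $\nu_n$ and $\nu$ be finite measures on $K\times(\U^V)^m$ with $\int e^{\eps M}d\nu<\infty$ for some $\eps>0$. If $\int F\,d\nu_n\to\int F\,d\nu$ for all $F\in\mathcal F$, then $\nu_n\to\nu$ weakly. For random $\nu_n$ the same holds with convergence in probability in both places.
\end{lemma}

\begin{proof}
Choose a countable set $\mathcal F_0\subset\mathcal F$ which generates the topology, contains $1$ and the $m$ total masses, and is closed under multiplication. For $F\in\mathcal F_0$ the moments of $M$ under $F\nu_n$ converge to those under $F\nu$. These determine the law of $M$, by the exponential bound. Hence $\int e^{-jM}F\,d\nu_n\to\int e^{-jM}F\,d\nu$ for all $j\ge1$.

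The functions $e^{-jM}F$ are bounded and continuous, are closed under multiplication, and generate the topology. By a theorem of Le Cam, such a family is convergence determining for probability measures on a Polish space, see \cite{Lo13}. The total masses converge as well, so $\nu_n\to\nu$. For random $\nu_n$, pass to subsequences along which the countably many integrals converge almost surely.
\end{proof}

\end{document}
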